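\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\DeclareMathOperator{\acc}{acc}
\newcommand{\power}{\mathcal{P}}
\newcommand{\Lkk}{\mathcal{L}_{\kappa,\kappa}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Partial strong compactness and small ultraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hayut proved that for regular $\kappa$ and $\lambda=\lambda^{<\kappa}$, all $\kappa$-complete filters on $\lambda$ extend to $\kappa$-complete ultrafilters exactly when $\Lkk$ is compact for languages of size $2^\lambda$. We give a short proof, in which the model is a single ultraproduct over $\lambda$. It rests on the observation that, in a language of size $2^\lambda$, some $\lambda$ structures include a model of every satisfiable sentence. We also derive Hayut's results on squares and consistency strength directly from compactness.
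\end{abstract}
\maketitle

\section{Introduction}
Strong compactness of a cardinal $\kappa$ can be defined by the extension of $\kappa$-complete filters, or by the compactness of the logic $\Lkk$ (see \cite{KeislerTarski} and \cite[Proposition 4.1]{Kanamori}). Each definition has a local form. Throughout, $\kappa$ is an infinite regular cardinal, $\lambda$ is an infinite cardinal, and filters are proper.

\begin{definition}
A theory is \emph{$\kappa$-consistent} if each of its subsets of size less than $\kappa$ is satisfiable.
\begin{itemize}
\item The \emph{$\lambda$-filter extension property} of $\kappa$ says that each $\kappa$-complete filter on $\lambda$ is contained in a $\kappa$-complete ultrafilter on $\lambda$.
\item \emph{$\Lkk$-compactness for languages of size $\lambda$} says that each $\kappa$-consistent $\Lkk$-theory with at most $\lambda$ non-logical symbols is satisfiable.
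\end{itemize}
\end{definition}

Hayut \cite[Theorem 3]{Hayut2019} found how the two hierarchies match up. If $\lambda^{<\kappa}=\lambda$, then
\[
\lambda\text{-filter extension}\iff \Lkk\text{-compactness for languages of size }2^\lambda.
\]
The purpose of this paper is to give a simpler proof of this equivalence, which appears below as Theorem \ref{thm:main}.

The difficulty is in the implication from left to right. The classical ultraproduct proof of compactness \cite{FMS, KeislerTarski} takes one factor for each small subtheory. Here that would require an ultrafilter on a set of size $2^\lambda$, while the hypothesis concerns only filters on $\lambda$. Hayut's proof takes another route. A Henkin expansion, iterated $\kappa$ times, and a term model reduce the problem to propositional logic. A $\kappa$-independent family of size $2^\lambda$ is used to map the propositional Lindenbaum--Tarski algebra into $\power(\lambda)$. A normal form computation then shows that this map preserves consistency, and a truth assignment is read off from an ultrafilter.

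We know of no other proof in the literature. The later paper \cite{Hayut2020} adapts the independent family method to normal filters, and \cite{HayutPoveda} applies the results of \cite{Hayut2019}. Feller and Holy \cite{FellerHoly} match local compactness with a different extension property, which bounds the number of sets to be measured and leaves the underlying set unrestricted. Their product is still indexed by all small subtheories.

We show that the ultraproduct proof works over $\lambda$ once its factors are well chosen. Up to renaming symbols there are only $\lambda$ sentences, and $\lambda$ renamings are enough to witness this. Hence $\lambda$ structures include a model of every satisfiable sentence (Lemma \ref{lemma:dense}), and {\L}o\'s's theorem does the rest. The renamings come from Hausdorff's idea \cite{Hausdorff} of telling subsets of $\lambda$ apart by their traces on a small set. The same idea produces the independent family in \cite{Hayut2019}. Applying it to the symbols of the language removes the Henkin expansion, the term model, the passage to propositional logic and the Boolean algebra computation. What remains is about as long as the construction of the independent family alone.

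An uncountable $\kappa$ with the $\kappa$-filter extension property is called \emph{$\kappa$-compact}. Mitchell \cite{Mitchell} asked how strong this property is, and Gitik \cite{Gitik} obtained from it an inner model with a Woodin cardinal. The principal application of the equivalence is a better bound.

\begin{theorem*}[Hayut]
For a $\kappa$-compact cardinal $\kappa$, neither $\square(\kappa)$ nor $\square(\kappa^+)$ holds. If such a cardinal exists, then some inner model has a proper class of Woodin cardinals and a proper class of strong cardinals.
\end{theorem*}

Section \ref{section:equivalence} proves the equivalence, quoting only {\L}o\'s's theorem. Section \ref{section:squares} deduces the failure of squares. From there the inner model is obtained, as in \cite{Hayut2019}, by a theorem of Jensen, Schimmerling, Schindler and Steel.

\section{Equivalence of filter extension and compactness}\label{section:equivalence}
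Formulas of $\Lkk$ are written with a fixed supply of $\kappa$ variables. Since $\kappa$ is regular, each formula is a string of length less than $\kappa$. If $\lambda^{<\kappa}=\lambda$, then $\kappa\leq\lambda$, so a language with at most $\lambda$ symbols has at most $\lambda$ sentences. We write $P_\kappa\lambda$ for the set of subsets of $\lambda$ of size less than $\kappa$.

We use {\L}o\'s's theorem in its standard infinitary form (see the proof of \cite[Proposition 4.1]{Kanamori}): if $\mathcal U$ is a $\kappa$-complete ultrafilter on $\lambda$ and $\varphi$ is an $\Lkk$-sentence, then
\[
\prod_{i<\lambda}M_i/\mathcal U\models\varphi\iff\{i<\lambda\mid M_i\models\varphi\}\in\mathcal U.
\]
This is proved by the same induction as in first-order logic. Long conjunctions are handled by $\kappa$-completeness, and blocks of quantifiers by choosing a sequence of witnesses in each factor.

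The next lemma is an analogue, for structures, of Hausdorff's theorem on independent families \cite{Hausdorff} and of the Engelking--Kar{\l}owicz density theorem \cite{EK}.

\begin{lemma}\label{lemma:dense}
Suppose that $\lambda^{<\kappa}=\lambda$, and let $\tau$ be a language of size at most $2^\lambda$. There are $\tau$-structures $\langle M_i\mid i<\lambda\rangle$ such that every satisfiable $\Lkk$-sentence of $\tau$ holds in some $M_i$.
\end{lemma}
\begin{proof}
Since we can take reducts at the end, we may enlarge $\tau$. So assume that its symbols are $S^t_A$, where $A\subseteq\lambda$ and $t$ is one of the countably many kinds of symbol (constant, $n$-ary function, $n$-ary relation). Call a sentence \emph{small} if all the subscripts $A$ occurring in it belong to $P_\kappa\lambda$. There are at most $\lambda$ small sentences. For each satisfiable small sentence $\psi$, choose a $\tau$-structure $N_\psi\models\psi$.

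For $X\in P_\kappa\lambda$, let $M_{\psi,X}$ have the same universe as $N_\psi$, and let it interpret each $S^t_A$ as $N_\psi$ interprets $S^t_{A\cap X}$. There are $\lambda$ pairs $(\psi,X)$, and we claim that the structures $M_{\psi,X}$ suffice.

Let $\varphi$ be a satisfiable sentence. Fewer than $\kappa$ subscripts occur in $\varphi$, so some $X\in P_\kappa\lambda$ meets $A\mathbin{\triangle}B$ for any two distinct such subscripts $A,B$. Replace each $S^t_A$ in $\varphi$ by $S^t_{A\cap X}$, and call the resulting small sentence $\psi$. By the choice of $X$, this is a one-to-one renaming of the symbols of $\varphi$, so $\psi$ is satisfiable. Finally, $N_\psi\models\psi$ says precisely that $M_{\psi,X}\models\varphi$.
\end{proof}

\begin{theorem}[Hayut]\label{thm:main}
Suppose that $\lambda^{<\kappa}=\lambda$. Then the $\lambda$-filter extension property of $\kappa$ is equivalent to $\Lkk$-compactness for languages of size $2^\lambda$.
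\end{theorem}
\begin{proof}
Assume the filter extension property, and let $\Phi$ be a $\kappa$-consistent theory in a language of size at most $2^\lambda$. Take $\langle M_i\mid i<\lambda\rangle$ from Lemma \ref{lemma:dense}, and consider the sets
\[
E_\varphi=\{i<\lambda\mid M_i\models\varphi\},\qquad\varphi\in\Phi.
\]
The conjunction of fewer than $\kappa$ members of $\Phi$ is a satisfiable sentence, so it holds in some $M_i$. Thus any fewer than $\kappa$ of the sets $E_\varphi$ have a common point, and these sets generate a $\kappa$-complete filter on $\lambda$. Extend it to a $\kappa$-complete ultrafilter $\mathcal U$. By {\L}o\'s's theorem, $\prod_{i<\lambda}M_i/\mathcal U$ is a model of $\Phi$.

The converse is the classical argument, as in \cite[Proposition 4.1]{Kanamori}. Let $\mathcal F$ be a $\kappa$-complete filter on $\lambda$. Let $M$ be the structure on $\lambda$ with a predicate $P_A$ naming each $A\subseteq\lambda$. To the $\Lkk$-theory of $M$ add the sentences $P_A(c)$ for $A\in\mathcal F$, where $c$ is a new constant. The result is $\kappa$-consistent because $\mathcal F$ is $\kappa$-complete, so it has a model $N$. Put
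\[
\mathcal U=\{A\subseteq\lambda\mid N\models P_A(c)\}\supseteq\mathcal F.
\]
For $\eta<\kappa$ and subsets $A$ and $A_\xi$ ($\xi<\eta$) of $\lambda$, the sentences
\[
\forall x\,\big(P_{\lambda\setminus A}(x)\leftrightarrow\neg P_A(x)\big),\qquad
\forall x\,\Big(P_{\bigcap_{\xi<\eta}A_\xi}(x)\leftrightarrow\bigwedge_{\xi<\eta}P_{A_\xi}(x)\Big)
\]
hold in $M$, hence in $N$. Taking $x=c$ shows that $\mathcal U$ is a $\kappa$-complete ultrafilter.
\end{proof}

\begin{remark}
Let $\lambda^{<\kappa}=\lambda$ and let $\theta\leq\kappa$ be an infinite regular cardinal. The same proof shows that all $\kappa$-complete filters on $\lambda$ extend to $\theta$-complete ultrafilters if and only if all $\kappa$-consistent $\mathcal L_{\theta,\theta}$-theories in languages of size $2^\lambda$ are satisfiable. Lemma \ref{lemma:dense} is used unchanged, while {\L}o\'s's theorem and the theory of $M$ are taken for $\mathcal L_{\theta,\theta}$.
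\end{remark}

\section{Squares and consistency strength}\label{section:squares}
For a set of ordinals $C$, let $\acc(C)=\{\alpha\in C\mid\sup(C\cap\alpha)=\alpha>0\}$. Let $\mu$ be regular and uncountable. A sequence $\langle\mathcal C_\beta\mid\beta<\mu\text{ limit}\rangle$ is \emph{coherent} if each $\mathcal C_\beta$ is a nonempty set of clubs in $\beta$, and $C\cap\alpha\in\mathcal C_\alpha$ whenever $C\in\mathcal C_\beta$ and $\alpha\in\acc(C)$. A \emph{thread} is a club $D\subseteq\mu$ with $D\cap\alpha\in\mathcal C_\alpha$ for all $\alpha\in\acc(D)$. The principle $\square(\mu,{<}\kappa)$ asserts that there is a coherent sequence with no thread such that $|\mathcal C_\beta|<\kappa$ for all $\beta$. The stronger principle $\square(\mu)$ requires $|\mathcal C_\beta|=1$.

The following is \cite[Corollary 7(2)]{Hayut2019}. Its proof is the usual threading argument, which goes back to Solovay (compare \cite{Solovay}). We apply compactness to the sequence itself, so no embeddings between models of set theory are needed.

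\begin{corollary}\label{cor:squares}
Suppose that $\kappa$ is uncountable and has the $\lambda$-filter extension property, where $\lambda^{<\kappa}=\lambda$. Then $\square(\mu,{<}\kappa)$, and hence $\square(\mu)$, fails for every regular $\mu$ with $\kappa\leq\mu\leq2^\lambda$.
\end{corollary}
\begin{proof}
Given a coherent sequence with all $|\mathcal C_\beta|<\kappa$, we find a thread. Choose $C_\beta\in\mathcal C_\beta$ for limit $\beta<\mu$, and put $C_\beta=\emptyset$ for other $\beta$. Let $M$ be $\langle\mu,<\rangle$ together with the binary relation ``$x\in C_y$'' and a constant for each $\xi<\mu$. To the $\Lkk$-theory of $M$ add the sentences $\xi<c$ for $\xi<\mu$, where $c$ is a new constant. Since $\mu\geq\kappa$ is regular, this theory is $\kappa$-consistent. By Theorem \ref{thm:main} it has a model $N$.

Well-ordering is expressible in $\mathcal L_{\omega_1,\omega_1}$, so we may take the universe of $N$ to be an ordinal with its usual order. Let $j(\xi)$ be the value in $N$ of the constant $\xi$. The map $j$ is strictly increasing and bounded by $c^N$. So $\delta=\sup_{\xi<\mu}j(\xi)$ is a limit ordinal in $N$, and $C^N_\delta=\{x\mid N\models x\in C_\delta\}$ is a club in $\delta$. Set
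\[
D=\{\xi<\mu\mid j(\xi)\in C^N_\delta\}.
\]
It suffices to show that $D\cap\alpha\in\mathcal C_\alpha$ for unboundedly many limit $\alpha<\mu$. Indeed, $D$ is then a club, and by coherence it is a thread.

Starting from any $\alpha_0<\mu$, choose $\alpha_0<\alpha_1<\cdots$ below $\mu$ so that $C^N_\delta$ meets each interval $[j(\alpha_n),j(\alpha_{n+1}))$. Let $\alpha=\sup_n\alpha_n<\mu$. The sentence $\forall x\,(x<\alpha\rightarrow\bigvee_n x<\alpha_n)$ holds in $M$, so $j(\alpha)=\sup_n j(\alpha_n)$. Hence $j(\alpha)\in\acc(C^N_\delta)$.

For those $\beta$ with $\alpha\in\acc(C_\beta)$, the set $C_\beta\cap\alpha$ lies in $\mathcal C_\alpha$, so it takes fewer than $\kappa$ values. Let $B$ consist of one such $\beta$ for each value. Then
\[
\forall y\,\Big(\alpha\in\acc(C_y)\rightarrow\bigvee_{\beta\in B}C_y\cap\alpha=C_\beta\cap\alpha\Big)
\]
is an $\Lkk$-sentence true in $M$. Applying it in $N$ to $y=\delta$ gives $\beta\in B$ with $C^N_\delta\cap j(\alpha)=C^N_{j(\beta)}\cap j(\alpha)$. Taking preimages under $j$, we get $D\cap\alpha=C_\beta\cap\alpha\in\mathcal C_\alpha$.
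\end{proof}

Jensen, Schimmerling, Schindler and Steel \cite{JSSS} proved the following. Suppose that $\kappa\geq\aleph_3$ is regular, that $\eta^{\aleph_0}<\kappa$ for all $\eta<\kappa$, and that both $\square(\kappa)$ and $\square_\kappa$ fail. Then some inner model has a proper class of Woodin cardinals and a proper class of strong cardinals. This yields the theorem stated in the introduction.

\begin{corollary}
Let $\kappa$ be $\kappa$-compact. Then $\square(\kappa)$ and $\square(\kappa^+)$ both fail, and some inner model has a proper class of Woodin cardinals and a proper class of strong cardinals.
\end{corollary}
\begin{proof}
Extending the co-bounded filter on $\kappa$ shows that $\kappa$ is measurable, hence inaccessible. In particular $\kappa^{<\kappa}=\kappa$, and Corollary \ref{cor:squares} with $\lambda=\kappa$ refutes $\square(\kappa)$ and $\square(\kappa^+)$. Since $\square_\kappa$ implies $\square(\kappa^+)$, it fails too. All the hypotheses of the quoted theorem are therefore met.
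\end{proof}

\end{document}
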